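\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\cot}{\mathbin{\square}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\BM}{BM}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\pt}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\title{\bf A short proof of Beattie's sequence in a braided monoidal category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small Mathematics Subject Classification: 16T05, 16K50, 18M15.}

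\begin{abstract}
Cuadra and Femi\'c extended Beattie's decomposition $\BM(\C;H)\cong\Br(\C)\times\Gal(\C;H)$
to closed braided monoidal categories in which the $H$-Galois objects are transparent. We give
a short proof of their theorem. It rests on one relation, $u(t)a=(t_1\cdot a)u(t_0)$, between an
$H$-Azumaya algebra $A$ and a Galois object $T$ with an algebra morphism $u:T\to A$. The relation
recovers $T$ from the action of $H$, and the action from $u$. The proof uses no smash product,
dual Hopf algebra or relative Hopf module, and $H$ need not be commutative. The decomposition
for inner actions is obtained by the same argument.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\pt{1.1} Let $H$ be a finitely generated projective, commutative and cocommutative Hopf algebra
over a commutative ring $R$. Beattie \cite{B} showed that the Brauer group of $H$-module algebras
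is the direct product of $\Br(R)$ and the group of $H$-Galois objects. Her theorem was carried
to closed symmetric monoidal categories by Fern\'andez Vilaboa \cite{FV}, and inner actions were
studied there by Alonso \'Alvarez and Fern\'andez Vilaboa \cite{AV1,AV2}. After Van Oystaeyen and
Zhang \cite{VZ} had defined the Brauer group of a braided monoidal category, Cuadra and Femi\'c
\cite{CF} established a braided version, and used it to account for the known Brauer groups of
several quasi-triangular Hopf algebras. A related left exact sequence, for an arbitrary finite
dimensional quasi-triangular Hopf algebra, is studied in \cite{Z,DZ}.

\pt{1.2} An object $T$ of a braided category is \emph{transparent} if
$\Phi_{X,T}\Phi_{T,X}=\id$ for every object $X$, where $\Phi$ is the braiding. Our aim is a new
proof of the main result of \cite{CF}:

\begin{theorem}\label{main}
Let $\C$ be a closed braided monoidal category having equalizers and coequalizers, and let $H$ be
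a finite Hopf algebra in $\C$ for which the braiding is $H$-linear. If all $H$-Galois objects are
transparent, then there is an exact sequence of groups
\[
1\longrightarrow\Br(\C)\xrightarrow{\ q\ }\BM(\C;H)\xrightarrow{\ \Upsilon\ }\Gal(\C;H)
\longrightarrow1 .
\]
The morphism $q$, given by the trivial action, is split by the morphism $p$ that forgets the
action, and $(p,\Upsilon):\BM(\C;H)\to\Br(\C)\times\Gal(\C;H)$ is an isomorphism.
\end{theorem}

This is \cite[Theorem 1.1]{CF} with one hypothesis fewer, since $H$ is assumed commutative there.
The argument also gives the companion result \cite[Theorem 1.2]{CF} on inner actions, in which
nothing is assumed about Galois objects (Theorem \ref{inner}).

\pt{1.3} The proof in \cite{CF} is the only one we know in this generality. It attaches to an
$H$-Azumaya algebra $A$ the centralizer $(A\#H)^A$ of $A$ in the smash product, and each property
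of this assignment is a separate computation with braided diagrams. The canonical morphism is
inverted through $(A\#H)\ot_A(A\#H)$. Multiplicativity is obtained by comparing three centralizers.
For surjectivity, an action on $T\#H^*$ is constructed, this algebra is shown to be Azumaya by means
of relative Hopf modules and Morita theory, and the centralizer of $T\#H^*$ in $(T\#H^*)\#H$ is computed.

We replace the centralizer by a property that characterizes it. Say that a Galois object $T$
\emph{implements} $A$ if some algebra morphism $u:T\to A$ satisfies
\[
u(t)\,a=(t_1\cdot a)\,u(t_0).
\]
The theorem is then the sum of four statements.
\begin{enumerate}
\item[(1)] Every $H$-Azumaya algebra is implemented by a Galois object, unique up to isomorphism.
\item[(2)] If $T$ implements $A$ and $T'$ implements $B$, then the cotensor product of $T$ and $T'$
implements $A\ot B$.
\item[(3)] Every Galois object $T$ implements an action on its endomorphism algebra $[T,T]$.
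\item[(4)] If $H$ implements $A$, then $A$ is Brauer equivalent to $A$ with the trivial action.
\end{enumerate}
The uniqueness in (1) is what shortens the proof. To find the Galois object of an algebra it is
enough to exhibit a morphism $u$, and in each case there is an obvious one. The only theorem we
import is the one of Van Oystaeyen and Zhang recalled as Theorem \ref{VZ}, which \cite{CF} imports
too. Even the fact that $\Gal(\C;H)$ is a group comes out of the proof.

\pt{1.4} The ingredients are classical. For a group acting on a central simple algebra, the
displayed relation reads $u_ga=(g\cdot a)u_g$ and $T$ is the twisted group algebra provided by the
Skolem--Noether theorem. Describing automorphisms and actions on an Azumaya algebra by the
module of their implementing elements goes back to Rosenberg and Zelinsky \cite{RZ}, and for
coalgebras and Hopf algebras to Masuoka \cite{M} and Beattie and Ulbrich \cite{BU}. Up to
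inversion, the Galois object in (1) is the centralizer used in \cite{B,CF}; see Remark
\ref{compare}. The action in (3) is the Miyashita--Ulbrich action \cite{DT}. Over a ring, the
finiteness of Galois objects is due to Kreimer and Takeuchi \cite{KT}, and braided Galois theory
is due to Schauenburg \cite{S}. Our contribution is to derive the whole sequence from the relation
above, in a form that survives in a braided category.

\pt{1.5} Section 2 fixes the notation and Section 3 recalls the Brauer group. Section 4 contains
the three facts on Galois objects that we need. Statements (1)--(4) and Theorem \ref{main} are
proved in Section 5, and Section 6 treats inner actions.

\section{Preliminaries}

Throughout, $(\C,\ot,I,\Phi)$ is a closed braided monoidal category with equalizers and
coequalizers, taken to be strict. The right adjoint of $-\ot P$ is $[P,-]$. Multiplications and
units are denoted by $\nabla$ and $\eta$. We fix a finite Hopf algebra $H$, with comultiplication
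$\Delta$, counit $\eps$ and antipode $S$, and we assume that the braiding is \emph{$H$-linear}.
This means that $\Phi_{M,N}$ is linear for the diagonal actions whenever $M$ and $N$ are left
$H$-modules.

\subsection{Finite and flat objects}

\pt{2.1.1 Finite objects:} Let $\theta^P_{Y,X}:Y\ot[P,X]\to[P,Y\ot X]$ be the transpose of
$Y\ot\mathrm{ev}$. The object $P$ is \emph{finite} if $\theta^P_{P,I}$ is invertible. In that case
$P^*=[P,I]$ is a dual of $P$. Hence $[P,-]\cong-\ot P^*$, every $\theta^P_{Y,X}$ is invertible, and
$P\ot-$ is a right adjoint.

\pt{2.1.2 Flatness:} An object $P$ is \emph{flat} if $P\ot-$ preserves equalizers, and
\emph{faithfully flat} if this functor also reflects isomorphisms; it then reflects equalizers.
The braiding makes the side irrelevant. Finite objects are flat by 2.1.1. It is immediate that,
for $P$ faithfully flat, $Q$ is faithfully flat if and only if $Q\ot P$ is.

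\pt{2.1.3 Faithful projectivity:} A finite object $P$ is \emph{faithfully projective} if the
evaluation $e:P^*\ot_{[P,P]}P\to I$ is invertible. \emph{A finite faithfully flat object is
faithfully projective} (cf.\ \cite[2.5.2]{CF}). Indeed, $P\ot-$ preserves coequalizers, and
$P\ot e$ is the composite isomorphism
$(P\ot P^*)\ot_{[P,P]}P\cong[P,P]\ot_{[P,P]}P\cong P$.

\subsection{Transparent objects and Sweedler's notation}

The first two assertions of the next lemma were observed in \cite[Section 3.2]{CF}.

\begin{lemma}\label{H}
The Hopf algebra $H$ is transparent, cocommutative and faithfully flat.
\end{lemma}

\begin{proof}
Give an object $X$ the trivial action and $H$ the regular one. Composing the identity that
expresses the linearity of $\Phi_{X,H}$ with $H\ot X\ot\eta$ yields $\Phi_{X,H}\Phi_{H,X}=\id$.
Composing the one for $\Phi_{H,H}$ with $H\ot\eta\ot\eta$ yields $\Phi_{H,H}\Delta=\Delta$.
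Finally $H$ is flat, being finite, and any morphism $f$ is a retract of $H\ot f$ because
$\eps\eta=\id_I$. So $H\ot-$ reflects isomorphisms.
\end{proof}

\pt{2.2.1 Formulas with variables:} We describe morphisms by formulas in variables. A formula
abbreviates the braided diagram built from the morphisms named in it, with a crossing wherever
two variables change places. When one strand of a crossing is transparent, it does not matter
which strand passes over. Transparent strands can therefore be moved freely, and a computation
in which no two of the other strands cross is valid just as it is for vector spaces. Only in
Definition \ref{impl}, Lemma \ref{univ} and Proposition \ref{exist} do our formulas exchange two
strands not known to be transparent, and there the crossing is specified.

\pt{2.2.2 Modules and comodules:} Actions of $H$ are written $h\cdot m$, and we put
$\Delta(h)=h_1\ot h_2$. A \emph{comodule} is a right $H$-comodule, with coaction
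$\rho(x)=x_0\ot x_1$. By cocommutativity the positive indices may be permuted at will,
$S^2=\id$, and a comodule is the same thing as a left comodule, with coaction $x\mapsto x_1\ot x_0$.
A \emph{comodule algebra} is an algebra and comodule $T$ with $\rho(st)=s_0t_0\ot s_1t_1$ and
$\rho(1)=1\ot1$.

\section{The Brauer group}

\subsection{Azumaya algebras}

The opposite $\ol A$ of an algebra $A$ has multiplication $\nabla\Phi_{A,A}$, and the tensor product
$A\ot B$ of two algebras has multiplication $(\nabla\ot\nabla)(A\ot\Phi_{B,A}\ot B)$. There are
algebra morphisms
\[
F:A\ot\ol A\to[A,A],\qquad G:\ol A\ot A\to\ol{[A,A]},
\]
obtained by transposing $\nabla(\nabla\ot A)(A\ot\Phi_{A,A})$ in its last variable and
$\nabla(A\ot\nabla)(\Phi_{A,A}\ot A)$ in its first one. The algebra $A$ is \emph{Azumaya} if it is
faithfully projective and $F$ and $G$ are invertible.

For any object $X$ we regard $X\ot A$ as an $A$-bimodule, with right action $X\ot\nabla$ and left
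action $(X\ot\nabla)(\Phi_{X,A}^{-1}\ot A)$.

\begin{theorem}[\cite{VZ}; \cite{P} in the symmetric case]\label{VZ}\
\begin{enumerate}
\item[(i)] Tensor products and opposites of Azumaya algebras are Azumaya, and so is $[P,P]$ for $P$
faithfully projective. Write $A\sim B$ if $A\ot[P,P]\cong B\ot[Q,Q]$ as algebras for some faithfully
projective $P$ and $Q$. The classes of Azumaya algebras form a group $\Br(\C)$, with
$[A][B]=[A\ot B]$ and $[A]^{-1}=[\ol A]$. Its neutral element is the class of any such $[P,P]$.
\item[(ii)] If $A$ is Azumaya, then $X\mapsto X\ot A$ is an equivalence from $\C$ to the category of
$A$-bimodules.
\end{enumerate}
\end{theorem}

Part (ii) is contained in \cite[Theorem 3.1]{VZ}, where bimodules appear as right
$\ol A\ot A$-modules. It shows that $-\ot A$ is faithful and reflects isomorphisms. Thus
\emph{Azumaya algebras are faithfully flat}.

\subsection{$H$-Azumaya algebras}

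The category ${}_H\C$ of left $H$-modules inherits from $\C$ the tensor product, the braiding,
equalizers and coequalizers. It also inherits inner homs, with
$(h\cdot f)(m)=h_1\cdot f(S(h_2)\cdot m)$. For this action a morphism $X\to[M,N]$ is $H$-linear if
and only if its transpose $X\ot M\to N$ is; by 2.2.1 the usual verification applies. An $H$-linear
morphism that is invertible in $\C$ is invertible in ${}_H\C$. Consequently an $H$-module is
faithfully projective in ${}_H\C$, and an $H$-module algebra is Azumaya in ${}_H\C$, exactly when it
is so in $\C$.

Azumaya algebras in ${}_H\C$ are called \emph{$H$-Azumaya}, and $\BM(\C;H)=\Br({}_H\C)$. Forgetting
the action defines a group morphism $p:\BM(\C;H)\to\Br(\C)$, and imposing the trivial action
defines a group morphism $q:\Br(\C)\to\BM(\C;H)$. Clearly $pq=\id$.

\section{Galois objects}

\subsection{The canonical morphism}

\begin{definition}
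An \emph{$H$-Galois object} is a faithfully flat comodule algebra $T$ for which
$\can:T\ot T\to T\ot H$, $s\ot t\mapsto st_0\ot t_1$, is invertible.
\end{definition}

Let $X$ be a comodule and $A$ an algebra. To a morphism $v:X\to A$ we attach
\begin{equation}\label{beta}
\beta_v:X\ot A\to H\ot A,\qquad x\ot a\mapsto x_1\ot v(x_0)a .
\end{equation}
Let $H$ coact on the first factors. Then \emph{$v\mapsto\beta_v$ is a bijection onto the colinear,
right $A$-linear morphisms $X\ot A\to H\ot A$}, with inverse
$\beta\mapsto(\eps\ot A)\beta(X\ot\eta)$. If $f:Y\to X$ is colinear, then
$\beta_{vf}=\beta_v(f\ot A)$.

For a comodule algebra $T$ put $\gamma_T=\beta_{\id_T}$, so that $\gamma_T(s\ot t)=s_1\ot s_0t$. This
is $\can$ followed by $t\ot h\mapsto t_1S(h)\ot t_0$, and the latter morphism has the inverse
$k\ot t\mapsto t_0\ot S(k)t_1$. So \emph{$\can$ is invertible if and only if $\gamma_T$ is}. For
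example, $\gamma_H$ has the inverse $k\ot h\mapsto k_1\ot S(k_2)h$, and $H$ is a Galois object.

\begin{lemma}\label{recog}
Let $T$ be a comodule algebra, $A$ a faithfully flat algebra and $u:T\to A$ an algebra morphism.
Then $T$ is a Galois object if and only if $\beta_u$ is invertible.
\end{lemma}

\begin{proof}
The morphism $\gamma_T$ is right $T$-linear and $\beta_u=\gamma_T\ot_TA$. This gives the direct
implication. Conversely, let $\beta_u$ be invertible. Then $T\ot A\cong H\ot A$, so $T$ is faithfully
flat by 2.1.2 and Lemma \ref{H}. Writing $\beta_u^{13}$ for $\beta_u$ applied to the outer factors of
$T\ot H\ot A$, we have the pentagon identity
\[
(H\ot\beta_u)(\gamma_T\ot A)=(\gamma_H\ot A)\,\beta_u^{13}\,(T\ot\beta_u),
\]
because both sides send $s\ot t\ot a$ to $s_1\ot s_2t_1\ot u(s_0)u(t_0)a$. Hence $\gamma_T\ot A$ is
invertible, and so is $\gamma_T$.
\end{proof}

\begin{lemma}\label{cancel}
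Let $T$ be a Galois object, $M$ a right $T$-module and $X$ any object. Every morphism $X\ot T\to M$
has the form $x\ot t\mapsto g(x\ot t_1)\,t_0$ for a unique $g:X\ot H\to M$.
\end{lemma}

\begin{proof}
Let $\C_T$ be the category of right $T$-modules. The assignment in the statement is the composite
bijection
\[
\C(X\ot H,M)\cong\C_T(X\ot H\ot T,M)\cong\C_T(X\ot T\ot T,M)\cong\C(X\ot T,M),
\]
whose middle step is composition with $X\ot\gamma_T$.
\end{proof}

\begin{proposition}\label{fp}
Every Galois object $T$ is faithfully projective.
\end{proposition}

\begin{proof}
By 2.1.3 it suffices to prove that $\theta^T_{T,I}$ is invertible. Let $M$ be a right $T$-module.
By Lemma \ref{cancel} and the Yoneda lemma, the morphism $\kappa_M:[H,M]\to[T,M]$ given by
$\kappa_M(g)(t)=g(t_1)t_0$ is invertible. Make $T\ot M$ a right $T$-module through $M$. Then
\[
\theta^T_{T,M}\,(T\ot\kappa_M)=\kappa_{T\ot M}\,\theta^H_{T,M},
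\]
as both sides send $s\ot g$ to $(t\mapsto s\ot g(t_1)t_0)$. Since $H$ is finite, it follows that
$\theta^T_{T,M}$ is invertible. This applies to $M=T$ and to $M=T\ot T$.

Now $\eta:I\to T$ is the equalizer of $T\ot\eta$ and $\eta\ot T$. Indeed, $T\ot-$ reflects equalizers,
and it turns this fork into an equalizer split by $\nabla$ and $\nabla\ot T$. The functors
$T\ot[T,-]$ and $[T,T\ot-]$ preserve equalizers, and $\theta^T_{T,-}$ is a natural transformation
between them. Being invertible at $T$ and at $T\ot T$, it is invertible at $I$.
\end{proof}

\subsection{The cotensor product}

The \emph{cotensor product} $X\square Y$ of two comodules is the equalizer of the morphisms
$X\ot Y\to X\ot Y\ot H$ that send $x\ot y$ to $x_0\ot y\ot x_1$ and to $x\ot y_0\ot y_1$. Both are
colinear for the coaction on $Y$, and $H$ is flat, so $X\square Y$ is a subcomodule of $X\ot Y$. The
counit induces $X\square H\cong X$ and $H\square X\cong X$.

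If $T$ and $T'$ are transparent comodule algebras, the two morphisms above are algebra morphisms,
and $T\square T'$ is a comodule algebra. The braiding and the counit then induce isomorphisms of
comodule algebras $T\square T'\cong T'\square T$ and $T\square H\cong T$.

We write $\Gal(\C;H)$ for the set of isomorphism classes of Galois objects. Under the hypothesis of
Theorem \ref{main} it is known to be a group for the product $[T][T']=[T\square T']$; see
\cite[Section 4]{CF} and \cite{S}. We shall not use this, and it will be proved again in Theorem
\ref{beattie}.

\section{Beattie's sequence}

\subsection{The Galois object of an $H$-Azumaya algebra}

\begin{definition}\label{impl}
Let $A$ be an $H$-module algebra and $X$ a comodule. A morphism $v:X\to A$ is \emph{implementing} if
\begin{equation}\label{rel}
v(x)\,a=(x_1\cdot a)\,v(x_0)
\end{equation}
as morphisms $X\ot A\to A$, where $x_0$ crosses $a$ by $\Phi_{X,A}$. A Galois object $T$
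\emph{implements} $A$ if there is an implementing algebra morphism $u:T\to A$.
\end{definition}

\begin{lemma}\label{univ}
Let $A$ be an $H$-Azumaya algebra.
\begin{enumerate}
\item[(i)] There are a comodule $T$ and an implementing morphism $u:T\to A$ with $\beta_u$ invertible.
\item[(ii)] Let $(T,u)$ be any such pair and $X$ a comodule. Then $f\mapsto uf$ is a bijection from the
colinear morphisms $X\to T$ to the implementing morphisms $X\to A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_H$ be the object $H\ot A$ with the $A$-bimodule structure
\[
a\,(h\ot b)\,c=h_1\ot(h_2\cdot a)\,bc .
\]
Take $v:X\to A$. After composition with the isomorphism $\Phi_{X,A}\ot A$, the condition that
$\beta_v:X\ot A\to A_H$ be left $A$-linear reads
\[
x_1\ot v(x_0)\,ab=x_1\ot(x_2\cdot a)\,v(x_0)\,b,
\]
with the crossing $\Phi_{X,A}$ on the right. This follows from \eqref{rel}, and it gives back
\eqref{rel} on applying $\eps$ and putting $b=1$. So the bijection $v\mapsto\beta_v$ matches
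\emph{the implementing morphisms $X\to A$ with the colinear bimodule morphisms $X\ot A\to A_H$}.

(i) By Theorem \ref{VZ}(ii) there are an object $T$ and a bimodule isomorphism $\beta:T\ot A\to A_H$.
The coaction $\Delta\ot A:A_H\to H\ot A_H$ is a bimodule morphism, with $A$ acting on the factor
$A_H$. Transport it along $\beta$. The result is a bimodule morphism $T\ot A\to(H\ot T)\ot A$, so it
equals $\lambda\ot A$ for a unique $\lambda:T\to H\ot T$. Since $-\ot A$ is faithful, $\lambda$ is
coassociative and counital. Thus $T$ is a comodule and $\beta$ is colinear. Hence $\beta=\beta_u$ with
$u$ implementing.

(ii) By Theorem \ref{VZ}(ii), every bimodule morphism $X\ot A\to A_H$ is $\beta_u(f\ot A)$ for a unique
$f:X\to T$. Since $-\ot A$ is faithful, it is colinear if and only if $f$ is, and then it equals
$\beta_{uf}$.
\end{proof}

\begin{proposition}\label{exist}
Every $H$-Azumaya algebra $A$ is implemented by a Galois object $T_A$, which is unique up to
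isomorphism.
\end{proposition}

\begin{proof}
Take $(T,u)$ as in Lemma \ref{univ}(i). The unit $I\to A$ is implementing. So is $\nabla(u\ot u)$, for
the diagonal coaction on $T\ot T$:
\[
u(s)u(t)\,a=u(s)\,(t_1\cdot a)\,u(t_0)=(s_1t_1\cdot a)\,u(s_0)u(t_0).
\]
Here the two successive crossings $\Phi_{T,A}$ make up $\Phi_{T\ot T,A}$. By Lemma \ref{univ}(ii) there
are colinear morphisms $\eta_T:I\to T$ and $\nabla_T:T\ot T\to T$ with $u\eta_T=\eta$ and
$u\nabla_T=\nabla(u\ot u)$. The associativity and unit axioms are equalities between colinear
morphisms into $T$. They hold after composition with $u$, so they hold by the same lemma. Thus $T$
is a comodule algebra and $u$ is an algebra morphism. By Lemma \ref{recog}, $T$ is a Galois object.

Suppose that a Galois object $T'$ implements $A$ through $u'$. Then $\beta_{u'}$ is invertible by Lemma
\ref{recog}. So $(T',u')$ has the same universal property as $(T,u)$, and there is a colinear
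isomorphism $f:T'\to T$ with $uf=u'$. It preserves products and units, because it does so after
composition with $u$.
\end{proof}

\begin{proposition}\label{mult}\
\begin{enumerate}
\item[(i)] If transparent Galois objects $T$ and $T'$ implement $H$-Azumaya algebras $A$ and $B$, then
$T\square T'$ is a Galois object and it implements $A\ot B$.
\item[(ii)] The Galois object $H$ implements every algebra with trivial action, and it implements $[P,P]$
for every $H$-module $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $u:T\to A$ and $v:T'\to B$ be implementing algebra morphisms. The restriction
$w:T\square T'\to A\ot B$ of $u\ot v$ is an algebra morphism. Write a variable $z$ of $T\square T'$ as
$s\ot t$. Using \eqref{rel} and then the equation that defines $T\square T'$, we get
\begin{align*}
w(z)(a\ot b)=u(s)a\ot v(t)b&=(s_1\cdot a)u(s_0)\ot(t_1\cdot b)v(t_0)\\
&=(t_1\cdot a)u(s)\ot(t_2\cdot b)v(t_0)=\bigl(z_1\cdot(a\ot b)\bigr)\,w(z_0).
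\end{align*}
By naturality, the crossings in the products of $A\ot B$ are crossings with $T$ or $T'$, so 2.2.1
applies. Thus $w$ is implementing. As $A\ot B$ is flat and $H\square H\cong H$, we have isomorphisms
\[
(T\square T')\ot A\ot B\cong(T\ot A)\square(T'\ot B)\xrightarrow{\ \beta_u\square\beta_v\ }
(H\ot A)\square(H\ot B)\cong H\ot A\ot B .
\]
Their composite sends $s\ot t\ot a\ot b$ to $t_1\ot u(s)a\ot v(t_0)b$, so it is $\beta_w$. By Lemma
\ref{recog}, $T\square T'$ is a Galois object.

(ii) For a trivial action take $u=\eta\eps$. For $[P,P]$ take the algebra morphism given by
$u(h)(m)=h\cdot m$. Evaluated at $m$, relation \eqref{rel} becomes
$h\cdot f(m)=(h_1\cdot f)(h_2\cdot m)$, which is the $H$-linearity of the evaluation.
\end{proof}

\subsection{The $H$-Azumaya algebra of a Galois object}

\begin{proposition}\label{surj}
Let $T$ be a transparent Galois object. The algebra $A=[T,T]$ has an action of $H$ for which it is
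$H$-Azumaya and implemented by $T$. Moreover, $p([A])=1$.
\end{proposition}

\begin{proof}
By Proposition \ref{fp}, $A$ is Azumaya and its class in $\Br(\C)$ is trivial. Let $u:T\to A$ be the
algebra morphism given by left multiplication, and regard $A$ as a right $T$-module through $u$. By
Lemma \ref{cancel} there is a unique morphism $h\ot a\mapsto h\cdot a$ such that
\[
(t_1\cdot a)\,u(t_0)=u(t)\,a .
\]
It remains to see that it makes $A$ an $H$-module algebra. Putting $t=1$ gives $1\cdot a=a$. Next,
\begin{align*}
(t_1\cdot1)\,u(t_0)&=u(t)=\eps(t_1)\,u(t_0),\\
\bigl(t_1\cdot(ab)\bigr)\,u(t_0)&=u(t)\,ab=(t_1\cdot a)\,u(t_0)\,b=(t_1\cdot a)(t_2\cdot b)\,u(t_0),\\
(s_1t_1\cdot a)\,u(s_0)u(t_0)&=u(st)\,a=u(s)\,(t_1\cdot a)\,u(t_0)
=\bigl(s_1\cdot(t_1\cdot a)\bigr)\,u(s_0)u(t_0).
\end{align*}
The uniqueness in Lemma \ref{cancel} lets us cancel $u(t_0)$ in each line, and then $u(s_0)$ in the
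last one. We obtain $h\cdot1=\eps(h)1$, $h\cdot(ab)=(h_1\cdot a)(h_2\cdot b)$ and
$hk\cdot a=h\cdot(k\cdot a)$.
\end{proof}

\subsection{Exactness and the direct product}

\begin{proposition}\label{ker}
If $H$ implements an $H$-Azumaya algebra $A$, then $[A]=qp([A])$.
\end{proposition}

\begin{proof}
Let $u:H\to A$ be an implementing algebra morphism. Denote by $A_0$ the algebra $A$ with the trivial
action, and by $P$ the object $A$ with the action $h\ot m\mapsto u(h)m$. The $H$-module $P$ is
faithfully projective. The algebra isomorphism $F:A\ot\ol{A_0}\to[P,P]$ is the transpose of
\[
A\ot A_0\ot P\xrightarrow{\ A\ot\Phi\ }A\ot P\ot A_0\xrightarrow{\ \nabla\ot A_0\ }P\ot A_0
\xrightarrow{\ \nabla\ }P .
\]
The first arrow is $H$-linear by hypothesis, the second because $u(h)am=(h_1\cdot a)u(h_2)m$, and the
third by associativity. So $F$ is an isomorphism of $H$-module algebras, and $[A][A_0]^{-1}=1$ in
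$\BM(\C;H)$.
\end{proof}

We can now prove Theorem \ref{main}.

\begin{theorem}\label{beattie}
Assume that all $H$-Galois objects are transparent. Then $\Gal(\C;H)$ is an abelian group under the
cotensor product, $\Upsilon([A])=[T_A]$ defines a group morphism, and
\[
1\longrightarrow\Br(\C)\xrightarrow{\ q\ }\BM(\C;H)\xrightarrow{\ \Upsilon\ }\Gal(\C;H)
\longrightarrow1
\]
is exact and split by $p$. The morphism $(p,\Upsilon):\BM(\C;H)\to\Br(\C)\times\Gal(\C;H)$ is an
isomorphism.
\end{theorem}

\begin{proof}
By Propositions \ref{exist} and \ref{mult}, $T_{A\ot B}\cong T_A\square T_B$, and $T_{[P,P]}\cong H$ for
every faithfully projective $H$-module $P$. Hence $T_{A\ot[P,P]}\cong T_A$, so $\Upsilon$ is well defined
and multiplicative. It is surjective by Proposition \ref{surj}. Being the image of a group under a
multiplicative map, $\Gal(\C;H)$ is closed under $\square$ and is a group, with neutral element $[H]$. It
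is abelian because $T\square T'\cong T'\square T$.

Proposition \ref{mult}(ii) shows that $\Upsilon q$ is trivial, and Proposition \ref{ker} shows that
$x=qp(x)$ whenever $\Upsilon(x)=1$. Together with $pq=\id$, this proves that the sequence is exact and
split, and that the group morphism $(p,\Upsilon)$ is injective. Finally, given $y\in\Br(\C)$ and a Galois
object $T$, let $x$ be the class provided by Proposition \ref{surj}. Then $(p,\Upsilon)$ sends $q(y)x$ to
$(y,[T])$.
\end{proof}

\begin{remark}\label{compare}
The morphism used in \cite{CF} is $[A]\mapsto[(A\#H)^A]$, where $A\#H$ has the product
$(a\#h)(b\#k)=a(h_1\cdot b)\#h_2k$ and the coaction $A\ot\Delta$. It is our $\Upsilon$ followed by the
inversion of the abelian group $\Gal(\C;H)$, so Theorem \ref{beattie} holds for it as well. To see this,
let $T$ implement $A$ through $u$. Relation \eqref{rel} gives
\begin{equation}\label{opp}
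a\,u(t)=u(t_0)\,\bigl(S(t_1)\cdot a\bigr).
\end{equation}
Therefore $j(t)=u(t_0)\#S(t_1)$ commutes with $A$. The bimodule morphism $a\ot t\mapsto a\,j(t)$ equals
$(A\ot S)(A\ot_T\can)$, so it is invertible, and by Theorem \ref{VZ}(ii) $j$ identifies $T$ with the
centralizer $(A\#H)^A$. Moreover,
\[
j(s)j(t)=u(t_0)u(s_0)\#S(s_1)S(t_1)=j(ts),\qquad\rho(j(t))=j(t_0)\ot S(t_1).
\]
So $(A\#H)^A$ is the algebra $\ol T$ with the coaction $t\mapsto t_0\ot S(t_1)$. By \eqref{opp} the algebra
morphism $u:\ol T\to\ol A$ is implementing, and its $\beta_u$ is, up to the order of the factors, the
isomorphism just found. Hence $[(A\#H)^A]=\Upsilon([\ol A])=\Upsilon([A])^{-1}$.
\end{remark}

\section{An application to inner actions}

In this section Galois objects are not assumed to be transparent. The action on an $H$-Azumaya algebra $A$
is \emph{inner} if $h\cdot a=f(h_1)\,a\,f^{-1}(h_2)$ for some convolution invertible $f:H\to A$. Let
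$\BM_{inn}(\C;H)$ be the set of classes having a representative with inner action. A Galois object has a
\emph{normal basis} if it is isomorphic to $H$ as a comodule; it is then transparent by Lemma \ref{H}. Let
$\Gal_{nb}(\C;H)$ be the set of classes of such objects.

\begin{lemma}\label{nb}
The action on $A$ is inner if and only if $T_A$ has a normal basis.
\end{lemma}

\begin{proof}
For $f,g:H\to A$ we have $\beta_{f*g}=\beta_f\beta_g$ and $\beta_{\eta\eps}=\id$. By the bijection following
\eqref{beta}, $f$ is convolution invertible if and only if $\beta_f$ is invertible. For such an $f$, the
identity defining an inner action is equivalent to \eqref{rel}. So the action is inner precisely when the
comodule $H$ can serve as $T$ in Lemma \ref{univ}(i). By Lemma \ref{univ}(ii), this means that $H\cong T_A$
as comodules.
\end{proof}

\begin{theorem}\label{inner}
The set $\BM_{inn}(\C;H)$ is a subgroup of $\BM(\C;H)$, and there is an exact sequence of groups, split by
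$p$,
\[
1\longrightarrow\Br(\C)\xrightarrow{\ q\ }\BM_{inn}(\C;H)\longrightarrow\Gal_{nb}(\C;H)\longrightarrow1 .
\]
It induces an isomorphism $\BM_{inn}(\C;H)\cong\Br(\C)\times\Gal_{nb}(\C;H)$.
\end{theorem}

\begin{proof}
By Lemma \ref{nb}, Proposition \ref{mult} and the isomorphism $H\square H\cong H$, the $H$-Azumaya algebras
with inner action are closed under tensor products, and they include those of the form $[P,P]$ and those
with trivial action. If $f$ makes the action on $A$ inner, then $f^{-1}$ does so for $\ol A$, by
cocommutativity. Thus $\BM_{inn}(\C;H)$ is a subgroup containing the image of $q$. If $T$ has a normal
basis, the action on $[T,T]$ in Proposition \ref{surj} is inner by Lemma \ref{nb}. The proof of Theorem
\ref{beattie} now applies unchanged to algebras with inner action and Galois objects with a normal basis.
\end{proof}

In \cite[Theorem 1.2]{CF} the last term is written as Sweedler's cohomology group
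$\mathrm{H}^2(\C;H,I)$. This uses the isomorphism $\mathrm{H}^2(\C;H,I)\cong\Gal_{nb}(\C;H)$, which sends a
cocycle $\sigma$ to the twisted algebra $H_\sigma$. That isomorphism is a separate result, quoted in
\cite[Section 4]{CF} and proved for symmetric categories in \cite{AV1}; we do not reprove it.

\end{document}
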